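\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.8cm, vmargin={3.2cm,3.2cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\bE}{\mathbb E}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\spt}{{\rm spt}}

\begin{document}

\title{Spectral gaps and periodicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borichev, Sodin and Weiss proved that a finitely valued wide-sense stationary
process on $\bZ$ with a gap in its spectrum is periodic. We give a short proof
that needs nothing beyond multiplying absolutely convergent Fourier series.
A small change in the argument bounds the period in terms of the number of
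values and the length of the gap alone.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $\xi\colon\bZ\to\bC$ be a square integrable random process with zero mean.
It is {\em wide-sense stationary} if its covariances depend only on the
difference of the times. In that case
\begin{equation}\label{eq:cov}
\bE\bigl[\xi(n)\overline{\xi(m)}\bigr]=\int_\bT t^{n-m}\,{\rm d}\rho(t)\,,
\qquad n,m\in\bZ\,,
\end{equation}
with a finite positive measure $\rho$ on the unit circle $\bT$, the
{\em spectral measure} of $\xi$. A process with a non-zero constant mean is
first centered. An open arc disjoint from the closed support $\spt(\rho)$ will
be called a {\em gap}. The main theorem of Borichev, Sodin and
Weiss~\cite{BSW} says that {\em if $\xi$ takes finitely many values and $\rho$
has a gap, then almost all realizations of $\xi$ are periodic, with a common
non-random period}. For integer-valued stationary processes this had been shown
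by Borichev, Nishry and Sodin~\cite{BNS}. Extensions to stationary fields on
$\bZ^d$ were found by Lachi\`eze-Rey~\cite{LR}.

The theorem has two deterministic ancestors: Szeg\H{o}'s theorem~\cite{Szego}
on power series with finitely many distinct coefficients, and Helson's
theorem~\cite{Helson} that a finitely valued sequence on $\bZ$ with a spectral
gap is periodic. In all these results, one shows that a long enough block of
values determines its neighbours, and then applies the pigeonhole principle.
The work lies in the first step.

In~\cite{BSW}, each realization is viewed as a distribution on $\bT$, which is
shown to be supported in $\spt(\rho)$. A linear predictor is then built using
Runge's theorem, and its error is estimated in a Sobolev norm using
Videnskii's inequality. (A second argument in~\cite{BSW} requires less of
$\rho$, but assumes strict stationarity and allows the period to be random.
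That variant is not our subject.) Helson's own proof uses compactness. A short
argument of this kind was given by Iosevich and
Kolountzakis~\cite[Section~2]{IK}. They check that the sequences with a given
gap form a closed set, deduce from the F.~and M.~Riesz theorem that such
sequences are determined by half-lines, and pass from half-lines to finite
blocks by compactness.

Our proof needs no distributions, polynomial approximation, uniqueness theorem
or compactness argument. If a function vanishes on an arc, then a product of
finitely many of its rotations vanishes identically. We write down the constant
term of this product, and the first step follows at once. Multiplying rotations
is an old device of function theory; Nazarov and Peres~\cite[Section~3]{NP},
for instance, use it together with the maximum principle to bound polynomials
from below on an arc. Damping a sequence by the Fourier coefficients of a bump
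function is also standard, and is done in~\cite{IK}. What we add is the
observation that the first device works for two-sided series, where it gives an
inequality that replaces all the analysis described above.

The whole proof is in Section~\ref{sect:proof}. In Section~\ref{sect:variation}
we recover Helson's theorem, and remove the dependence of the period on the
positions of the values. We have not met the latter refinement in the
literature.

\section{Finitely valued processes with a gap}\label{sect:proof}

\begin{theorem}[Borichev--Sodin--Weiss]\label{thm:main}
Suppose that a wide-sense stationary process $\xi$ on $\bZ$ takes its values in
a finite set $X\subset\bC$, and that its spectral measure $\rho$ has a gap.
Then there is a positive integer $N$, depending only on $X$ and on the length
of the gap, such that almost surely $\xi(n+N)=\xi(n)$ for all $n\in\bZ$.
\end{theorem}

\subsection{A lemma on series vanishing on an arc}

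\begin{lemma}\label{lemma:arc}
Let $q\ge2$ be an integer and let $\|b\|=\sum_{n\in\bZ}|b_n|<\infty$. If
$B(z)=\sum_{n\in\bZ}b_nz^n$ vanishes on a closed arc of $\bT$ of length
$2\pi/q$, then
\[
|b_0|^q\le q\,\|b\|^{q-1}\,
\min\Bigl(\,\sum_{n<0}|b_n|,\ \sum_{n>0}|b_n|\Bigr).
\]
\end{lemma}

\noindent{\em Proof:} Put $\omega=e^{2\pi{\rm i}/q}$. For each $z\in\bT$, one of
the points $\omega z,\ldots,\omega^qz$ lies on the arc. So the product
$B(\omega z)\cdots B(\omega^qz)$ is identically zero, and its constant term
vanishes:
\[
\sum_{n_1+\cdots+n_q=0} b_{n_1}\cdots b_{n_q}\,
\omega^{n_1+2n_2+\cdots+qn_q}=0\,.
\]
The tuple $(0,\ldots,0)$ contributes $b_0^q$. Every other tuple has a negative
entry, and for each of the $q$ indices $j$, the tuples with $n_j<0$ contribute
at most $\|b\|^{q-1}\sum_{n<0}|b_n|$ in absolute value. The same holds with
positive entries in place of negative ones. \hfill$\Box$

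\subsection{Proof of Theorem~\ref{thm:main}}\label{subsect:proof}

We may assume that $|X|\ge2$ and, translating $X$, that $\xi$ has zero mean.
Take an integer $q\ge2$ such that $\rho$ has a gap of length $4\pi/q$, and let
$w$ be the center of that gap. Fix a smooth function
\[
\phi(t)=\sum_{n\in\bZ}a_nt^n,\qquad a_0=1,
\]
whose closed support lies in the arc $\{t\in\bT\colon|\arg t|<\pi/q\}$, and put
$A=\sum_n|a_n|<\infty$.

Let $I$ be the closed arc of length $2\pi/q$ centered at $\bar w$. If $z\in I$
and $t\in\spt(\rho)$, then $|\arg(zt)|\ge\pi/q$. Hence, expanding the square
and using~\eqref{eq:cov}, we get
\[
\bE\,\Bigl|\sum_{n\in\bZ}a_n\,\xi(k+n)\,z^n\Bigr|^2
=\int_\bT|\phi(zt)|^2\,{\rm d}\rho(t)=0\,,\qquad k\in\bZ,\ z\in I\,.
\]
The series on the left is continuous in $z$. Letting $z$ run over a countable
dense subset of $I$, we see that almost every realization $x$ of $\xi$
satisfies
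\begin{equation}\label{eq:vanish}
\sum_{n\in\bZ}a_n\,x(k+n)\,z^n=0\qquad
\text{for all } k\in\bZ,\ z\in I\,.
\end{equation}

Let $D$ be the largest and $\delta$ the smallest distance between distinct
points of $X$. Choose a positive integer $L$ so large that
\begin{equation}\label{eq:L}
q\,(AD)^{q-1}D\sum_{|n|>L}|a_n|<\delta^q\,.
\end{equation}
Let $x\colon\bZ\to X$ satisfy~\eqref{eq:vanish}. Two of the blocks
$\bigl(x(j+1),\ldots,x(j+L)\bigr)$, $0\le j\le|X|^L$, are equal. So for some
$p$ with $1\le p\le|X|^L$, the sequence
\[
u(n)=x(n+p)-x(n)
\]
vanishes at $L$ consecutive integers. This sequence also
satisfies~\eqref{eq:vanish}, and each of its terms is either zero or has
modulus between $\delta$ and $D$.

Suppose that $u$ vanishes at the $L$ integers just before $k$, or at the $L$
integers just after $k$. By~\eqref{eq:L} and Lemma~\ref{lemma:arc}, applied to
$b_n=a_nu(k+n)$,
\[
|u(k)|^q\le q\,(AD)^{q-1}D\sum_{|n|>L}|a_n|<\delta^q\,,
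\]
and so $u(k)=0$. Thus the block of zeroes spreads in both directions, and
$u\equiv0$. Therefore $x$ has period $p$, and the non-random number
$N=(|X|^L)!$ is a period of almost every realization. \hfill$\Box$

\subsection{An explicit bound}

The smoothness of $\phi$ was used only to get $A<\infty$, so one may also take
the triangular function $\phi(e^{{\rm i}\theta})=2q\max(0,1-q|\theta|/\pi)$,
$|\theta|\le\pi$. Then
\[
a_n=\Bigl(\frac{\sin(\pi n/(2q))}{\pi n/(2q)}\Bigr)^2,\qquad A=2q,\qquad
\sum_{|n|>L}a_n<\frac{q^2}{L}\,,
\]
and~\eqref{eq:L} holds whenever $L\ge q^2(2qD/\delta)^q$. This bound is crude,
and the polynomial method of~\cite{BSW} gives a better dependence on
$D/\delta$. We show next that this dependence can be removed altogether.

\section{A uniform version of Helson's theorem}\label{sect:variation}

The {\em spectrum} $\sigma(x)$ of a bounded sequence $x\colon\bZ\to\bC$ is the
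support of the distribution $\psi\mapsto\sum_n x(n)\widehat\psi(-n)$,
$\psi\in C^\infty(\bT)$.

\begin{theorem}\label{thm:uniform}
For all integers $r\ge1$ and $q\ge2$ there is a positive integer $N=N(r,q)$
with the following properties.

\smallskip\noindent{\rm (A)} If a sequence $x\colon\bZ\to\bC$ takes at most $r$
values and $\sigma(x)$ misses an open arc of length $4\pi/q$, then $x$ is
$N$-periodic.

\smallskip\noindent{\rm (B)} If a wide-sense stationary process on $\bZ$ takes
at most $r$ values and its spectral measure has a gap of length $4\pi/q$, then
almost every realization is $N$-periodic.
\end{theorem}

Neither parameter can be dropped, as is shown by the sequences
$(e^{2\pi{\rm i}n/r})_{n\in\bZ}$ and by the indicator functions of the
subgroups of $\bZ$.

\subsection{Proof of Theorem~\ref{thm:uniform}}

We keep the smooth function $\phi$ from Section~\ref{subsect:proof}; it depends
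only on $q$. In case~(B), we know that almost every realization of the centered
process satisfies~\eqref{eq:vanish}. In case~(A), let $I$ be the closed arc of
length $2\pi/q$ concentric with the arc missed by $\sigma(x)$. For $z\in I$,
the support of $\psi(t)=t^{-k}\phi(z/t)$ is disjoint from $\sigma(x)$, and
testing against $\psi$ gives~\eqref{eq:vanish}. It therefore suffices to
consider a sequence $x$ that takes at most $r$ values and
satisfies~\eqref{eq:vanish}.

Put $s=r^2$, and define a strictly decreasing sequence of positive numbers by
\[
\eta_0=1,\qquad \eta_{j+1}=\frac{\eta_j^q}{2qA^q}
\]
(note that $A\ge1$). Choose a positive integer $L=L(r,q)$ with
$\sum_{|n|>L}|a_n|\le\eta_{s+1}$. As before, for some $p$ with
$1\le p\le r^L$, the sequence $u(n)=x(n+p)-x(n)$ vanishes at $L$ consecutive
integers and satisfies~\eqref{eq:vanish}.

Suppose that $u\not\equiv0$, and rescale it so that $\max|u|=1$. Since $|u|$
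takes at most $s$ values, one of the $s+1$ intervals $(\eta_{j+1},\eta_j]$,
$0\le j\le s$, contains none of them. Fix such a $j$. If $|u|\le\eta_{j+1}$ at
the $L$ integers just before $k$, or just after $k$, then
Lemma~\ref{lemma:arc} gives
\[
|u(k)|^q\le qA^{q-1}\bigl(A\eta_{j+1}+\eta_{s+1}\bigr)
\le 2qA^q\eta_{j+1}=\eta_j^q\,.
\]
By the choice of $j$, this forces $|u(k)|\le\eta_{j+1}$. Starting from the
block of zeroes, we get $|u|\le\eta_{j+1}<1$ everywhere on $\bZ$, a
contradiction. Hence $u\equiv0$, and we may take $N=(r^L)!$. \hfill$\Box$

\end{document}
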